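\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
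\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Density of tempered spherical characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kazhdan's density theorem to the relative representation theory of a reductive $p$-adic group $G$.

Let each of $H_1,H_2\subset G$ be a tempered symmetric subgroup or a Gan--Gross--Prasad subgroup. Then the spherical characters of tempered representations of finite length span a dense subspace of the $H_1\times H_2$-invariant distributions on $G$. Irreducible tempered representations suffice for all Galois pairs, and whenever one of the subgroups is strongly tempered.

The proof has two main ingredients.
\begin{enumerate}
\item Tempered density holds as soon as the multiplicities of standard modules are constant along rays.
\item For a Galois pair, the zeros of the Plancherel measure at a distinguished discrete series are stable under the involution.
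\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-Archimedean local field of characteristic zero, and let $G$ be the group of $F$-points of a connected reductive $F$-group. By a theorem of Kazhdan \cite{Kaz86}, the characters of the irreducible tempered representations span a dense subspace of the conjugation-invariant distributions on $G$. The subject of this paper is the relative version of this theorem.

\begin{defn}
Let $H_1,H_2\subset G$ be closed subgroups with characters $\psi_1,\psi_2$. Let $\pi$ be an admissible representation, and let $\ell_1\in\Hom_{H_1}(\pi,\psi_1)$ and $\ell_2\in\Hom_{H_2}(\tilde\pi,\psi_2)$. The distribution $f\mapsto\la f\cdot\ell_1,\ell_2\ra$ is called a \emph{spherical character} of $\pi$. We write $\cI$ for the space of all distributions with the same equivariance under $H_1\times H_2$, with the weak topology.
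\end{defn}

For a maximal unipotent subgroup, Aizenbud, Bernstein and Sayag \cite{ABS22} showed that any set of irreducible representations which is Zariski dense in the Bernstein variety gives a dense subspace of $\cI$. This fails for reductive subgroups. If $T\subset\mathrm{PGL}_2(F)$ is the diagonal torus, then $f\mapsto f(x)-f(y)$ embeds the Steinberg representation in the compactly supported functions on $\mathrm{PGL}_2(F)/T=\{(x,y)\in\mathbb P^1\times\mathbb P^1:x\ne y\}$. Hence the Steinberg representation cannot be left out. As in Kazhdan's theorem, one has to work with the tempered dual.

\begin{defn}\label{def:types}
We consider three types of pairs $(H,\psi)$. The character $\psi$ is trivial in the first two.
\begin{itemize}
\item[(S)] \emph{Tempered symmetric subgroups.} Here $H=G^\theta$ for an involution $\theta$ defined over $F$, with eigenspaces $\fg=\fh\oplus\fq$. For a real cocharacter $\lambda$ of a split torus of $H$, let $\rho_\fh(\lambda)$ and $\rho_\fq(\lambda)$ be the sums of its positive eigenvalues on $\fh$ and $\fq$. We require $\rho_\fh\le\rho_\fq$.

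We call $H$ \emph{strongly tempered} if the inequality is strict for $\lambda\neq0$. We say that $H$ is \emph{of Galois type} if some automorphism of the $G$-module $\fg$ anticommutes with $\theta$; in this case $\rho_\fh=\rho_\fq$.
\item[(G)] \emph{Gan--Gross--Prasad subgroups.} Here $G=G_{n+1}\times G_n$ and $H=G_n$, where the $G_n$ are general linear, unitary or special orthogonal groups over a finite extension of $F$.
\item[(U)] The unipotent radical of a minimal parabolic subgroup, with any smooth character.
\end{itemize}
\end{defn}

The inequality in (S) is the one by which Benoist and Kobayashi \cite{BK15} characterize the temperedness of $L^2(G/H)$ for real groups. The subgroups $\mathbf H(F)\subset\mathbf H(E)$, for any connected reductive $\mathbf H$ and quadratic extension $E/F$, are of Galois type. So is the diagonal in $G\times G$. The subgroups $\mathrm O_n\subset\GL_n$ and $\GL_n\subset\mathrm{Sp}_{2n}$ are strongly tempered \cite{GO16}. The subgroups $\GL_p\times\GL_q\subset\GL_{p+q}$ with $|p-q|\le1$ and $\GL_n(E)\subset\GL_{2n}(F)$ are tempered.

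Throughout, a \emph{tempered representation} is a representation of finite length whose constituents are tempered.

\begin{introtheorem}[See \S\ref{sec:A}]\label{thm:A}
Let each of $(H_1,\psi_1)$, $(H_2,\psi_2)$ be of type \textup{(S)}, \textup{(G)} or \textup{(U)}. Then the spherical characters of tempered representations span a dense subspace of $\cI$.
\end{introtheorem}

Call a set $\Pi$ of irreducible representations \emph{rich} if the following holds for every discrete series $\delta$ of a Levi subgroup $M$: the unitary unramified characters $\chi$ for which all constituents of $i_P(\delta\chi)$ lie in $\Pi$ are Zariski dense among the unramified characters of $M$.

\begin{introtheorem}[See \S\ref{sec:B}]\label{thm:B}
In the setting of Theorem \ref{thm:A}, the spherical characters of \emph{irreducible} tempered representations span a dense subspace of $\cI$ in each of the following cases.
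\begin{enumerate}
\item $H_1$ and $H_2$ are of Galois type.
\item $H_1$ is strongly tempered, or of type \textup{(G)} or \textup{(U)}.
\end{enumerate}
If both subgroups are as in \textup{(2)}, then any rich set of representations suffices.
\end{introtheorem}

Kazhdan's theorem is case (1) for the diagonal in $G\times G$. In the remaining cases, such as $H_1=H_2=\GL_n\times\GL_n$, we obtain only Theorem \ref{thm:A}. For them, the one missing step towards irreducible density is the analogue of Theorem \ref{thm:D} below.

Theorems \ref{thm:A} and \ref{thm:B} rest on two further results. For a smooth representation $V$, let $m_V(\pi)$ be the dimension of the space of invariant bilinear forms on $V\times\pi$. We call $V$ \emph{steady} if it is locally finitely generated and $m_V(i_P(\tau_{t\lambda}))$ is independent of $t>0$, for every parabolic $P=MU$, every tempered representation $\tau$ of $M$ and every strictly $P$-dominant $\lambda$.

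\begin{introtheorem}[See \S\ref{sec:A}]\label{thm:C}
Let $V_1,V_2$ be steady. Then the invariant bilinear forms on $V_1\times V_2$ that factor through tempered representations are dense in the space of all invariant bilinear forms.
\end{introtheorem}

\begin{introtheorem}[See \S\ref{sec:D}]\label{thm:D}
Let $H=G^\theta$ be of Galois type, let $M$ be a $\theta$-stable Levi subgroup, and let $\delta$ be a discrete series of $M$ with a nonzero $M\cap H$-invariant functional. Then $\theta$ preserves the set of reduced roots $\alpha$ of $A_M$ at which the rank one Plancherel measure $\mu_\alpha(\delta)$ vanishes.
\end{introtheorem}

\subsection{Related works}
\subsubsection{Density of spherical characters}
Besides \cite{Kaz86}, its twisted version \cite{KR00} and \cite{ABS22}, the closest result is that of \cite{AGS15}. It states that for pairs of finite type the spherical characters of \emph{all} representations of finite length are dense, and it is our point of departure. The induction on Langlands parameters in \S\ref{sec:A} is in the spirit of Dat's local proof of Kazhdan's theorem \cite{Dat00}. The complementary problem of a trace Paley--Wiener theorem is treated in \cite{Cou26} for Bessel distributions on $\GL_n(F)\backslash\GL_n(E)$.

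\subsubsection{Functionals on induced representations}
The orbit analysis in \S\ref{sec:orb} follows \cite{BD08,Off17}. The functionals of Proposition \ref{prop:ext} are algebraic versions of the intertwining periods of \cite{LR03,MOY24}. For type (G) we use the multiplicities of standard modules computed in \cite{MW12,GI16,Cha23}. Theorems \ref{thm:B}(1) and \ref{thm:D} use the Paley--Wiener theorem of \cite{DHS21}.

\subsubsection{Plancherel measures of distinguished representations}
A conjecture of Lapid and Prasad predicts that the $L$-packet of a distinguished representation is stable under $\pi\mapsto\tilde\pi^\theta$; see \cite{Pra15}. Theorem \ref{thm:D} is what this predicts for the zeros of the Plancherel measure. Our proof is local and does not use the Langlands correspondence.

\section{Tempered representations and standard modules}\label{sec:prel}
\subsection{Notation and basic facts}
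Fix a maximal split torus $A_0$; Levi subgroups are assumed to contain it. For a Levi subgroup $M$, let $A_M$ be its split center, let $\fa_M\subset\fa_0$ be the real span of its rational characters, and let $T_M$ be its torus of unramified characters. We write $\tau_\nu$ for the twist of $\tau$ by $\nu\in\fa_{M,\C}$. A Weyl-invariant inner product identifies $\fa_M$ with its dual. The \emph{exponent} of a character $\omega$ of a split torus is the linear form $\log|\omega|$.

The functors $i_P$ and $r_P$ are normalized. For $\lambda\in\fa_0$, let $P_\lambda=M_\lambda U_\lambda$ be the parabolic whose roots satisfy $\la\alpha,\lambda\ra\ge0$. A \emph{standard module} is $i_{P_\lambda}(\tau_\lambda)$ with $\tau$ tempered, not necessarily irreducible. We use the following facts \cite[III.1, III.2, IV.1--IV.3]{Wal03}.

\begin{itemize}
\item[(C)] If $\tau$ is tempered and $Q=LN$ is parabolic, the exponents of $A_L$ on $r_Q\tau$ are nonnegative combinations of roots of $N$. They are nonzero if $\tau$ is a discrete series and $N\neq1$.
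\item[(J)] The intertwining operators $J_{P'|P}:i_P(\tau_\nu)\to i_{P'}(\tau_\nu)$ are rational on $T_M$, functorial in $\tau$, and multiplicative along minimal galleries. If $P,P'$ are adjacent across a root $\alpha$, the operator is induced from the rank one Levi subgroup $M_\alpha$, depends only on $\la\alpha,\nu\ra$, and is generically invertible. For $f$ supported in $P\bar P$ we have $J_{\bar P|P}f(1)=\int_{\bar U}f$. If $\tau$ is tempered, $J_{\bar P|P}$ is holomorphic where $\operatorname{Re}\nu$ is strictly dominant.
\end{itemize}

\subsection{Leading exponents}
For dominant $\lambda$, let $R_\lambda\pi$ be the summand of $r_{\bar P_\lambda}\pi$ on which $A_{M_\lambda}$ has exponent $\lambda$. Recall Casselman's perfect pairing between $r_{\bar P}\pi$ and $r_P\tilde\pi$, which is natural in $\pi$. We write $\ev$ for evaluation at $1$.

\begin{lemma}\label{lem:lead}
Let $\lambda,\mu$ be dominant with $|\lambda|\ge|\mu|$. Let $P=P_\mu$, and let $I=i_P(\tau_\mu)$ be a standard module. If $\lambda\ne\mu$ then $R_\lambda I=0$. If $\lambda=\mu$ then $R_\lambda I\cong\tau_\lambda$, and
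\begin{equation}\label{eq:lead}
\la z,y\ra=\la\ev(J_{\bar P|P}z),\ev(y)\ra\qquad(z\in R_\lambda I,\ y\in r_P\tilde I).
\end{equation}
\end{lemma}
\begin{proof}
By the geometric lemma, $r_{\bar P_\lambda}I$ is filtered by pieces induced from $r_{M_\mu\cap\bar P_{\lambda'}}(\tau_\mu)$, where $\lambda'$ runs over Weyl conjugates of $\lambda$. Such a piece contributes to $R_\lambda I$ only if $\la\mu+\epsilon,\lambda'\ra=|\lambda|^2$ for some exponent $\epsilon$ of $r_{M_\mu\cap\bar P_{\lambda'}}\tau$. By (C), $\la\epsilon,\lambda'\ra\le0$. So $\lambda'=\mu$, and the piece is the image of the functions supported in $P\bar P$.

Let $f$ be such a function, let $\tilde f\in\tilde I$, and let $a\in A_{M_\mu}$ contract $\bar U$ sufficiently. Then $af$ is concentrated near the base point of $P\backslash G$, and so
$$\la af,\tilde f\ra=\delta_{\bar P}^{1/2}(a)\Big\la\tau_\mu(a)\int_{\bar U}f,\ \tilde f(1)\Big\ra.$$
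This gives \eqref{eq:lead}.
\end{proof}

An irreducible representation with Langlands datum $(\tau,\mu)$ is a quotient of $i_{P_\mu}(\tau_\mu)$ and embeds in $i_{\bar P_\mu}(\tau_\mu)$. We call $\mu$ a \emph{parameter} of every representation that has it as a constituent. Since $R_\lambda$ is exact, we obtain:

\begin{cor}\label{cor:lead}
Let $\pi$ have finite length and all its parameters of norm at most $|\lambda|$. Then $R_\lambda\pi=\tau_\lambda$ with $\tau$ tempered, and $\tau\ne0$ if and only if $\lambda$ is a parameter of $\pi$.
\end{cor}

\subsection{Families through a discrete series}\label{ssec:fam}
Fix a discrete series $\delta$ of $M$ and put $\fa=\fa_{M,\C}$. Let $\cO$ be the completed local ring of $T_M$ at $1$, that is, the formal power series on $\fa$. The group $M$ acts on $\cO$ by the universal character. Put $I=i_P(\delta\otimes\cO)$, and let $I^\vee$ be its smooth $\cO$-linear dual. For a linear subspace $Y\subset\fa$, let $\cO_Y$ be the corresponding quotient of $\cO$ and $\K_Y$ its fraction field. Let $R$ be the set of reduced roots $\alpha$ with $\mu_\alpha(\delta)=0$.

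\begin{theorem}[{Harish-Chandra, Silberger; see \cite[IV.3, V.2]{Wal03}, \cite[\S2]{Art93}}]\label{thm:Rgp}
\leavevmode
\begin{enumerate}
\item For $P,P'$ adjacent across $\alpha$, the operator $J_{P|P'}J_{P'|P}$ is a scalar function $j_\alpha$. If $\alpha\notin R$, both operators are isomorphisms over $\cO$. If $\alpha\in R$, then $j_\alpha$ is a unit times $\alpha^{-2}$.
\item The stabilizer of $\delta$ in $N_G(M)/M$ preserves $R$. It has the form $W^0\rtimes\Gamma$, where $W^0$ is generated by the reflections $s_\alpha$, $\alpha\in R$.
\item Normalized intertwining operators show that $I$ is independent of $P$. They define semilinear automorphisms $A_w$ of $I$, for $w\in W^0\rtimes\Gamma$, which form a projective action. On the fiber $i_P\delta$, the $A_w$ with $w\in W^0$ act as the identity, and those with $w\in\Gamma$ are linearly independent.
\end{enumerate}
\end{theorem}

Put $\cB=\cO^{W^0}$. This is a power series ring over which $\cO$ is free. Put $I^0=I^{W^0}$. Averaging a basis over $W^0$ shows that $I=I^0\otimes_\cB\cO$.

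\begin{lemma}\label{lem:summand}
Every tempered representation $\pi$ is a direct summand of a finite sum of representations $i_P(\delta\otimes E)$, where $\delta$ is a discrete series and $E$ is an $\cO$-module of finite length.
\end{lemma}
\begin{proof}
By the Plancherel theorem \cite[VII.2.5, VIII.1.1]{Wal03}, the Fourier transform makes the Schwartz algebra of $G$ a $G\times G$-equivariant direct summand of a space $\mathcal E$. This space is a direct sum, over pairs $(M,\delta)$, of the smooth sections of $i_P(\delta\chi)\otimes i_P(\delta\chi)^\sim$ over the unitary characters $\chi$.

The Schwartz algebra acts on $\pi$. So the action map from the Hecke algebra $\mathcal H$ to $\operatorname{End}(\pi)$ factors, as a map of bimodules, through $\mathcal E/\mathfrak j\mathcal E$, where $\mathfrak j$ is the annihilator of $\pi$ in the Bernstein center. Since $\mathfrak j$ has finitely many zeros, this quotient is a finite sum of bimodules $(I\otimes_\cO E_0)\otimes_\cO I^\vee$ with $E_0$ of finite length. Applying $\otimes_{\mathcal H}\pi$ factors the identity of $\pi$ through a finite sum of modules $I\otimes_\cO E$, where $E=E_0\otimes_\cO(I^\vee\otimes_{\mathcal H}\pi)$.
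\end{proof}

\subsection{Invariant forms}
A smooth representation $V$ is \emph{locally finitely generated} if $V^K$ is finitely generated over the Hecke algebra for every compact open $K$. The modules $V_i=\operatorname{ind}_{H_i}^G\psi_i^{-1}$ have this property. Indeed, by \cite[Theorem 3.2]{AS20} it follows from the finiteness of multiplicities, for which see \cite{Del10,AGRS10,ABS22}.

The groups $H_i$ are unimodular, so $\cI$ is the space of invariant bilinear forms on $V_1\times V_2$. The spherical characters of $\pi$ are the forms $\la a,b\ra$, where $a:V_1\to\tilde\pi$ and $b:V_2\to\pi$ are $G$-maps. We say that such a form \emph{factors through} $\pi$. A set of forms spans a dense subspace exactly when its common kernel in $(V_1\otimes V_2)_G$ is zero.

Let $V$ be locally finitely generated and let $\tau$ be a representation of $M$ of finite length. Then
$$\mathcal N(V,P,\tau)=\big(V\otimes i_P(\tau\otimes\C[T_M])\big)_G$$
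is a coherent sheaf on $T_M$. Its fiber at $\chi$ is dual to the space of invariant forms on $V\times i_P(\tau\chi)$. For $\tau=\delta$, its completion at $1$ is
$$N(V)=(V\otimes I)_G=V_\cB\otimes_\cB\cO,\qquad\text{where }V_\cB=(V\otimes I^0)_G.$$

\begin{lemma}\label{lem:deform}
Let $V$ be steady and let $i_P(\tau_\lambda)$ be standard. Every invariant form on $V\times i_P(\tau_\lambda)$ is the value at $t=1$ of an entire family of invariant forms on $V\times i_P(\tau_{t\lambda})$, $t\in\C$.
\end{lemma}
\begin{proof}
Choose a finite presentation of $\mathcal N(V,P,\tau)$. The forms at $t$ are the vectors in the kernel of a matrix whose entries are entire in $t$. The rank of this matrix is constant for $t>0$, hence maximal at $t=1$. Apply Cramer's rule.
\end{proof}

\begin{prop}\label{prop:GU}
For a pair of type \textup{(G)} or \textup{(U)}, the module $V=\operatorname{ind}_H^G\psi^{-1}$ is steady, and $N(V)$ is free for every $\delta$.
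\end{prop}
\begin{proof}
The number $m_V(i_P(\delta\chi))$ is constant on the set of $\chi$ whose real part lies in the closed dominant cone. For type (U) this holds because $V$ is projective \cite{ABS22}. For general linear groups the number is $1$ \cite[Theorem 1.1]{Cha23}. For orthogonal and unitary groups it is the multiplicity of the classical part of $\delta$ \cite[Proposition 1.3]{MW12}, \cite[Proposition 9.4]{GI16}.

This set of $\chi$ is Zariski dense, so $\mathcal N(V,P,\delta)$ is locally free at each of its points. In particular $N(V)$ is free.

Let $i_P(\tau_\lambda)$ be standard. By Lemma \ref{lem:summand}, $\tau$ is a summand of a sum $\tau'$ of representations induced from modules $\delta\otimes E$. Local freeness shows that $m_V(i_P(\tau'_{t\lambda}))$ is constant for $t>0$. The contributions of $\tau$ and of its complement are each at least their generic value in $t$. So both are constant.
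\end{proof}

\section{Orbits of parabolic subgroups on symmetric spaces}\label{sec:orb}
In this section $H=G^\theta$, $X=G/H$ and $V=\Sc(X)$. A point $x\in X$ has a stabilizer $H_x$ and an involution $\theta_x$; we write $\fg=\fh_x\oplus\fq_x$. A parabolic subgroup $P=MU$ has finitely many orbits on $X$, and each contains a point $x$ for which $\theta_x$ preserves $A_0$ \cite{HW93}. We use only such representatives. We choose the inner product on $\fa_0$ so that these $\theta_x$ are isometries.

\subsection{The contribution of an orbit}
For a locally closed $P$-stable subset $Z\subset X$ and a smooth representation $\tau$ of $M$, put
$$h_*(Z,\tau)=H_*(M,r_P\Sc(Z)\otimes\tau).$$
Then $h_0(X,\tau)=(V\otimes i_P\tau)_G$, and each open subset of $Z$ gives a long exact sequence.

\begin{lemma}\label{lem:orbit}
Let $L=M\cap\theta_xM$, and let $\fr$ be the nilradical of the Lie algebra of $P\cap\theta_xP$. Then
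$$h_*(Px,\tau)=H_*\big(L\cap H_x,\ r_{M\cap\theta_xP}(\tau)\otimes\kappa\big),\qquad \kappa=\left|\frac{\det_{\fr\cap\fq_x}}{\det_{\fr\cap\fh_x}}\right|^{1/2}.$$
If $H$ is of Galois type then $\kappa=1$.

Let $\nu\in\fa_M$ be strictly $P$-dominant, and put $\lambda=\nu+\theta_x\nu$. Then $\lambda$ is a real cocharacter of a central split torus of $L\cap H_x$, and
\begin{equation}\label{eq:exp}
\log\kappa(\lambda)=\tfrac12(\rho_\fq-\rho_\fh)(\lambda),\qquad \la\nu,\lambda\ra=\tfrac12|\lambda|^2 .
\end{equation}
Moreover $\la\alpha,\lambda\ra>0$ for all roots $\alpha$ of $M\cap\theta_xU$. If $\lambda=0$ then $\theta_xP=\bar P$ and the orbit is open.
\end{lemma}
\begin{proof}
Write $\theta$ for $\theta_x$. The stabilizer $P\cap H_x$ is the product of $L\cap H_x$ and $\exp(\fr\cap\fh_x)$. The image of the second factor in $M$ is $M\cap\theta U$. Shapiro's lemma and the exactness of unipotent coinvariants give the formula with
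$$\kappa=\delta_P^{1/2}\,\delta_{M\cap\theta P}^{1/2}\,\delta_{P\cap H_x}^{-1}.$$
We have $\fu\oplus(\mathfrak m\cap\theta\fu)=\fr\oplus(\fu\cap\theta\bar\fu)$. The last summand is dual to its image under $\theta$, so $|\det|$ is trivial on it as a character of $L\cap H_x$. This gives the stated value of $\kappa$. For Galois type, the given automorphism of $\fg$ exchanges $\fr\cap\fh_x$ and $\fr\cap\fq_x$.

The roots of $\fr$, which include those of $M\cap\theta U$, are positive on $\lambda$. Every other root $\alpha$ that is positive on $\lambda$ has opposite signs on $\nu$ and $\theta\nu$. Such roots come in pairs $\alpha\ne\theta\alpha$ and contribute equally to $\rho_\fh(\lambda)$ and $\rho_\fq(\lambda)$. This proves the first formula in \eqref{eq:exp}. The remaining assertions are immediate.
\end{proof}

A central element $a$ of a group acts trivially on homology. So the homology vanishes whenever $a-1$ is invertible on the coefficients.

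\begin{cor}\label{cor:van}
Let $\nu\in\fa_M$ be strictly $P$-dominant.
\begin{enumerate}
\item If $H$ and $\tau$ are tempered, $t>0$ and $\theta_x\nu\ne-\nu$, then $h_*(Px,\tau_{t\nu})=0$.
\item If $H$ is tempered and $\theta_xM\ne M$, then $h_*(Px,\delta\otimes\cO)=0$. If $H$ is strongly tempered, this holds unless $\theta_x=-1$ on $\fa_M$.
\item Let $\nu\in Y\subset\fa_{M,\C}$. Let $\tau$ be an admissible family over a local ring with residue field $\K_Y$, whose special fiber is the twist of a representation of finite length by the generic point of $Y$. If $Px$ is not open, then $h_*(Px,\tau)=0$. This holds for any symmetric subgroup, also after twisting by a character of it.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) and (2), evaluate the exponents of the coefficient module on $\lambda$. In (1) we get
$$\tfrac t2|\lambda|^2+\la\epsilon,\lambda\ra+\tfrac12(\rho_\fq-\rho_\fh)(\lambda),$$
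where $\epsilon$ is an exponent of $r_{M\cap\theta_xP}\tau$. This is positive by (C). In (2) the first term is absent. The second term is positive if $\theta_xM\neq M$. In the strongly tempered case, the third is positive whenever $\nu$ can be chosen with $\lambda\ne0$.

In (3) we have $\la\nu,\lambda\ra\ne0$. So some central element of $L\cap H_x$ has eigenvalues that are nonconstant functions on $Y$.
\end{proof}

\begin{prop}\label{prop:S}
If $H$ is tempered then $V$ is steady.
\end{prop}
\begin{proof}
By Corollary \ref{cor:van}(1), $h_0(X,\tau_{t\nu})$ is the direct sum of the spaces $(\tau_{t\nu})_{M\cap H_x}$ over the open orbits with $\theta_x\nu=-\nu$. For these orbits the character defined by $\nu$ is trivial on $M\cap H_x$.
\end{proof}

\subsection{Extension of functionals}
Assume that $H$ is tempered, and return to the notation of \S\ref{ssec:fam}. For $x$ with $\theta_xM=M$, let $Y_x\subset\fa$ be the $(-1)$-eigenspace of $\theta_x$, and put
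$$N_P(x)=h_0(Px,\delta\otimes\cO)=(\delta\otimes\cO\otimes\kappa)_{M\cap H_x}.$$
This is a free $\cO_{Y_x}$-module of finite rank. Indeed, it is the completion of a coherent sheaf on $T_M$. The central action of $A_M\cap H_x$ shows that this sheaf lives on finitely many reduced cosets of $\exp Y_x$. It is equivariant under $\exp Y_x$, because these characters are trivial on $M\cap H_x$.

A root $\alpha$ of $A_M$ is called \emph{real} if $\theta_x\alpha=-\alpha$, \emph{imaginary} if $\theta_x\alpha=\alpha$, and \emph{complex} otherwise. We view $\cO$-linear maps $N(V)\to\K_Y$ as families of invariant forms, with supports in $X$.

\begin{prop}\label{prop:ext}
Every $\cO$-linear map $\xi:N_P(x)\to\K_{Y_x}$ extends to a map $\ell_P(\xi):N(V)\to\K_{Y_x}$ supported on the closure of $Px$.
\end{prop}
\begin{proof}
Take a generic $\nu$ in the chamber of $P$, and write $\nu=\nu_++\nu_-$ according to the eigenspaces of $\theta_x$. We prove the assertion along the gallery of chambers containing $\nu_++t\nu_-$, for $0<t\le1$.

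For small $t$ the chamber $P^\flat$ lies in the $\theta_x$-stable parabolic $Q^\flat=P_{\nu_+}$. The roots of its Levi subgroup $M^{\mathrm{re}}$ are the real roots. The orbit $Q^\flat x$ is closed, and $P^\flat x$ is open in it. By Lemma \ref{lem:orbit}, functionals supported on $Q^\flat x$ are functionals on $i^{M^{\mathrm{re}}}_{P^\flat\cap M^{\mathrm{re}}}(\delta\otimes\cO)$ that are equivariant under $M^{\mathrm{re}}\cap H_x$. Apply Corollary \ref{cor:van}(3) to $M^{\mathrm{re}}$ and $\nu_-$. It shows that the non-open orbits in $Q^\flat x$ have no homology over $\K_{Y_x}$. Hence $\xi$ extends uniquely to the closure of $P^\flat x$.

As $t$ increases we cross walls one at a time. Each crossing leads from some $P_1$ to some $P_2$ across a complex root $\alpha$, with both $\alpha$ and $\theta_x\alpha$ positive for $P_1$. Let $Q=M_\alpha U_Q$ be generated by $P_1$ and $P_2$. Then $M_\alpha\cap\theta_xM_\alpha=M$ and $M_\alpha\cap\theta_xQ=M_\alpha\cap P_1$. By Lemma \ref{lem:orbit}, the contribution of $Qx$ to the representation induced from $P_i$ is
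$$\Big(r_{M_\alpha\cap P_1}\,i^{M_\alpha}_{M_\alpha\cap P_i}(\delta\otimes\cO)\otimes\kappa\Big)_{M\cap H_x}.$$
Here $P_ix$ corresponds to the Bruhat cell of the identity. This cell is closed for $i=1$, and open and dense for $i=2$. The operator $J_{P_1|P_2}$ is defined over $\K_{Y_x}$, since $\alpha$ does not vanish on $Y_x$. It is induced from $M_\alpha$, and by (J) it identifies the contribution of the open cell with that of the closed one. So we may put
\begin{equation}\label{eq:wall}
\ell_{P_2}(\xi)=\ell_{P_1}(\xi)\circ J_{P_1|P_2}.
\end{equation}
This functional is supported on $\overline{Qx}=\overline{P_2x}$ and restricts to $\xi$ on $P_2x$.
\end{proof}

\begin{cor}\label{cor:emb}
The module $N(V)$ embeds in a finite direct sum of modules $\cO_{Y_x}$, where $N_P(x)\ne0$. If $H$ is strongly tempered then $N(V)$ is free.
\end{cor}
\begin{proof}
Order the orbits so that the union $X_k$ of the first $k$ orbits is open for every $k$. Suppose that $n\in N(V)$ is killed by all $\ell_P(\xi)$ and comes from $h_0(X_k,\delta\otimes\cO)$. Its image in the contribution of the $k$-th orbit is killed by all $\xi$, so it is zero. Hence $n$ comes from $X_{k-1}$, and by induction $n=0$. Clearing denominators gives the embedding. The second assertion follows from Corollary \ref{cor:van}(2).
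\end{proof}

\section{Density of tempered spherical characters -- proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:A}
Theorem \ref{thm:A} follows from Theorem \ref{thm:C} and Propositions \ref{prop:GU} and \ref{prop:S}.

\subsection{Sketch of the proof}
It suffices to approximate a form $D$ that factors through a representation of finite length. We extract the leading term of $D$ at a largest parameter $\lambda$ and deform it along the line $t\lambda$. The resulting meromorphic family is tempered for imaginary $t$, so its Laurent coefficients are limits of tempered forms. Its constant coefficient at $t=1$ has the same leading term as $D$. Subtracting this coefficient removes the parameter $\lambda$.

\subsection{Proof of Theorem \ref{thm:C}}
Call an invariant form \emph{finite} if it factors through a representation of finite length, and \emph{tempered} if it factors through a tempered one. Let $\mathcal D$ be the closure of the space of tempered forms.

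The space $(V_1\otimes V_2)_G$ is a direct sum of finitely generated modules over the Bernstein center. By Krull's intersection theorem the finite forms are therefore dense; this is the argument of \cite[Theorem B and Proposition D]{AGS15}. So it is enough to show that every finite form $D$ lies in $\mathcal D$.

\smallskip\noindent\emph{Step 1. Leading terms.}
Write $D=\la a,b\ra$ with $a:V_1\to\pi$ and $b:V_2\to\tilde\pi$. For dominant $\lambda$, put $P=P_\lambda$ and $M=M_\lambda$. We obtain $M$-maps
$$a^M:r_{\bar P}V_1\to R_\lambda\pi,\qquad b^M:r_PV_2\to(R_\lambda\pi)^\sim .$$
Put $D_\lambda=\la a^M,b^M\ra$. There is a unique minimal factorization of $D$, in which $a$ and $b$ are onto; denote its representation by $\pi_D$. Any factorization is reduced to it by passing to images. By the naturality of Casselman's pairing, $D_\lambda$ is therefore independent of the factorization, and it is linear in $D$. Since Jacquet functors are exact, $D_\lambda=0$ if and only if $R_\lambda\pi_D=0$.

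\smallskip\noindent\emph{Step 2. Deformation.}
Suppose that $\pi=\pi_D$ is not tempered, and let $\lambda\neq0$ be a parameter of maximal norm. By Corollary \ref{cor:lead}, $R_\lambda\pi=\tau_\lambda$ with $\tau$ tempered. By Frobenius reciprocity, $a^M$ and $b^M$ give maps
$$V_1\to i_{\bar P}(\tau_\lambda),\qquad V_2\to i_P(\tilde\tau_{-\lambda}).$$
Both targets are duals of standard modules. By Lemma \ref{lem:deform} these maps extend to entire families
$$a_t:V_1\to i_{\bar P}(\tau_{t\lambda}),\qquad b_t:V_2\to i_P(\tilde\tau_{-t\lambda}).$$

Let $J_t:i_P(\tau_{t\lambda})\to i_{\bar P}(\tau_{t\lambda})$ be the intertwining operator. It is a product of rank one operators for roots $\alpha$ with $\la\alpha,\lambda\ra\ne0$. So it is meromorphic in $t$ and generically invertible. It is holomorphic at $t=1$. Put
$$D(t)=\la J_t^{-1}a_t,\ b_t\ra .$$
For imaginary $t$ outside a discrete set, $D(t)$ is tempered. Hence $D(t)$ vanishes identically on the common kernel of the tempered forms. In particular, the constant coefficient $D'$ of its Laurent expansion at $t=1$ lies in $\mathcal D$.

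\smallskip\noindent\emph{Step 3. The leading terms of $D'$.}
Put $s=t-1$, and choose $k$ such that $T=s^kJ_t^{-1}$ is holomorphic at $s=0$. Such a $k$ exists because the family is generated by its $K$-fixed vectors for some $K$. Let $\sigma$ be the reduction of the family $\tau_{t\lambda}$ modulo $s^{k+1}$. Then $i_P\sigma$ is a standard module with parameter $\lambda$. Its dual is identified with $i_P(\tilde\tau_{-t\lambda})$ modulo $s^{k+1}$ by taking the coefficient $[s^k]$ of $s^k$ in the pairing. Thus
$$D'=[s^k]\la Ta_t,b_t\ra$$
factors through $i_P\sigma$. By Lemma \ref{lem:lead}, $D'_\mu=0$ for all $\mu\ne\lambda$ with $|\mu|\ge|\lambda|$. By \eqref{eq:lead} and the identity $J_tT=s^k$,
$$D'_\lambda=[s^k]\la\ev\circ J_tTa_t,\ \ev\circ b_t\ra=\la\ev\circ a_1,\ \ev\circ b_1\ra=D_\lambda .$$

\smallskip\noindent\emph{Step 4. Induction.}
The form $D-D'$ is finite. By Step 3 and Corollary \ref{cor:lead}, the parameters of $\pi_{D-D'}$ of norm at least $|\lambda|$ are those of $\pi_D$, with $\lambda$ removed. The constituents of $i_P\sigma$ have the same infinitesimal characters as constituents of $\pi_D$. Only finitely many irreducible representations have these infinitesimal characters, so only finitely many parameters can ever occur. After finitely many subtractions of elements of $\mathcal D$ we therefore reach a tempered form. \qed

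\section{Zeros of the Plancherel measure -- proof of Theorem \ref{thm:D}}\label{sec:D}
We need two results of Delorme, Harinck and Sakellaridis, which hold for all symmetric spaces. The second goes back to \cite{Del18}. Let $\cC(X)$ be the Harish-Chandra--Schwartz space of $X=G/H$.

\begin{theorem}[\cite{DHS21}]\label{thm:DHS}
\leavevmode
\begin{enumerate}
\item The $G$-module $\cC(X)$ is a topological direct summand of a direct sum of spaces of smooth sections of families $i_Q(\sigma\chi)$. Here $\sigma$ is irreducible and unitary, and $\chi$ runs over a compact torus of unramified characters. For each compact open $K$, only finitely many of these families have $K$-fixed vectors.
\item Let $\theta P=\bar P$ and $M=P\cap\bar P$. Let $\xi$ be an $M\cap H$-invariant functional on an irreducible unitary representation $\delta$ of $M$, square-integrable modulo the center. For unramified $\chi$ trivial on $M\cap H$, let $E(\xi,\chi)$ be the rational family of $H$-invariant functionals on $i_P(\delta\chi)$ given by integrating $\xi$ over the open orbit. Then $E(\xi,\chi)$ is regular at every unitary $\chi$ at which $J_{\bar P|P}$ is regular and invertible.
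\end{enumerate}
\end{theorem}

Part (1) is a consequence of the Paley--Wiener theorem for $\cC(X)$. Part (2) is the regularity of the normalized Eisenstein integrals on the unitary axis. If $\delta$ is a discrete series, every $M\cap H$-invariant functional on it is square-integrable \cite{KT10}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We use induction on $\dim G$. Only complex roots have to be considered.

\smallskip\noindent\emph{Step 1. Reduction to a plane.}
For a complex reduced root $\alpha$, let $G(\alpha)$ be the connected centralizer of $\ker\alpha\cap\ker\theta\alpha\subset A_M$. This is a $\theta$-stable reductive group with Levi subgroup $M$. Its roots are those in $\mathbb Z\alpha+\mathbb Z\theta\alpha$, so it contains $M_\alpha$ and $M_{\theta\alpha}$. Its involution is of Galois type. If $G(\alpha)\ne G$, induction shows that $\alpha\in R$ if and only if $\theta\alpha\in R$.

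So assume that $G(\alpha)=G$. Then the roots span a plane on which $\theta$ acts as a reflection. Any complex reduced root $\alpha'=a\alpha+b\theta\alpha$ other than $\pm\alpha,\pm\theta\alpha$ has $|a^2-b^2|>1$. Hence $G(\alpha')\ne G$, and the assertion holds for $\alpha'$. If an imaginary root $\gamma$ lies in $R$, then $\theta=-s_\gamma$ on the plane and we are done. So we assume that $R$ contains no imaginary root.

Choose coordinates in the plane so that $\theta(u,v)=(-u,v)$. For a sign $s$, let $n_s$ be the number of walls of roots of $R$ that meet the open quadrant $\{u>0,\ sv>0\}$. The involution exchanges the walls meeting these two quadrants. It is therefore enough to prove that $n_+=n_-$.

For signs $s,e$ and small $\varepsilon>0$, let $P_{s,e}$ be the chamber containing $(e,s\varepsilon)$, and let $P^\flat_{s,e}$ be the chamber containing $(e\varepsilon,s)$. Let $Y\subset\fa$ be the $(-1)$-eigenspace of $\theta$, put $\K=\K_Y$, and let $\cO_{(Y)}$ be the localization of $\cO$ at $Y$. Let $X_\theta$ be the set of $x$ for which $\theta_x$ preserves $M$ and equals $\theta$ on $\fa$. Put
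$$\Xi=\bigoplus_{x\in M\backslash X_\theta}(\delta\otimes\cO)_{M\cap H_x}\otimes_{\cO_Y}\K .$$
By assumption, $m=\dim_\K\Xi$ is positive. Since $\kappa=1$, the space $\Xi$ is the contribution of $PX_\theta$ over $\K$ for every $P$.

\smallskip\noindent\emph{Step 2. Two conjugate operators.}
Let $M'$ be the Levi subgroup whose roots are the imaginary roots. Let $Q_e=M'P_{s,e}$; this parabolic does not depend on $s$, and $Q_-=\theta Q_+$ is opposite to $Q_+$. Let $\sigma_s$ be the representation of $M'$ induced from $\delta\otimes\cO_{(Y)}$ along $P_{s,e}\cap M'$; it does not depend on $e$. Let $X'=\{x:\theta_xQ_+=Q_-\}$, and put
$$N_s=(\Sc(X')\otimes\sigma_s)_{M'}.$$
The open $Q_e$-orbits correspond to the $M'$-orbits in $X'$. By Corollary \ref{cor:van}(3), their inclusion gives isomorphisms $N_s\cong(V\otimes i_{Q_e}\sigma_s)_G$ for both signs $e$.

Hence $J_{Q_+|Q_-}$ defines an automorphism $S_s$ of $N_s$. The intertwining operator $\sigma_+\to\sigma_-$ is an isomorphism by Theorem \ref{thm:Rgp}(1). By functoriality it conjugates $S_+$ to $S_-$.

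\smallskip\noindent\emph{Step 3. Torsion.}
Restriction to the closed orbits through $X_\theta$ gives a surjection $c_s:N_s\to\Xi$. Let $N_s^{t}\subset N_s$ be the submodule killed by the ideal of $Y$. We claim that $c_s:N_s^t\to\Xi$ is bijective.

If $M'=M$, then $N_s=\Xi$. Otherwise $M'=M_\gamma$ for an imaginary root $\gamma\notin R$. By Corollary \ref{cor:van}(2), the only other orbits of $P_{s,e}\cap M'$ on $X'$ that contribute are open orbits for which $\gamma$ is real. Their contribution $N^{\mathrm{op}}$ is the localization of a free module over $\cO_{Y\oplus\C\gamma}$. By Theorem \ref{thm:DHS}(2), applied to $M'$, the map $N^{\mathrm{op}}\to N_s$ has a retraction. So $N_s\cong N^{\mathrm{op}}\oplus\Xi$, and the claim follows.

Step 2 now gives
\begin{equation}\label{eq:det}
\det(S_+|N_+^t)=\det(S_-|N_-^t)\in\K^\times .
\end{equation}

\smallskip\noindent\emph{Step 4. Computation of the determinants.}
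For $\xi\in\Xi^*$, let $\ell^\flat_{s,e}(\xi)$ and $\ell_{s,e}(\xi)$ be the functionals constructed in Proposition \ref{prop:ext} for $P^\flat_{s,e}$ and $P_{s,e}$. By \eqref{eq:wall},
$$\ell_{s,e}(\xi)=\ell^\flat_{s,e}(\xi)\circ J_{P^\flat_{s,e}|P_{s,e}} .$$
Viewed as a functional on $N_s$, this is $\xi\circ c_s$. Choices of Haar measures may change these identifications by constant invertible matrices, which will not matter.

The $\ell^\flat_{s,e}(\xi)$ are exactly the $\K$-valued functionals supported on the closed set $M^{\mathrm{re}}P^\flat_{s,e}X_\theta$. So there is an invertible operator $C$ on $\Xi^*$ such that
$$\ell^\flat_{s,+}(\xi)\circ J_{P^\flat_{s,+}|P^\flat_{s,-}}=\ell^\flat_{s,-}(C\xi).$$
By Lemma \ref{lem:orbit}, $C$ is computed on the $M^{\mathrm{re}}$-space $M^{\mathrm{re}}X_\theta$, with trivial twist. It is therefore independent of $s$.

Let $j_{(s)}$ be the product of the $j_\alpha$ over the walls separating $P_{s,+}$ from $P^\flat_{s,+}$. Factor $J_{P_{s,+}|P_{s,-}}$ along the minimal gallery through $P^\flat_{s,-}$ and $P^\flat_{s,+}$. We get
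$$\ell_{s,+}(\xi)\circ J_{P_{s,+}|P_{s,-}}=j_{(s)}\,\ell^\flat_{s,+}(\xi)\circ J_{P^\flat_{s,+}|P^\flat_{s,-}}\,J_{P^\flat_{s,-}|P_{s,-}}=j_{(s)}\,\ell_{s,-}(C\xi).$$
By Step 3, $\det(S_s|N^t_s)$ is therefore a nonzero constant times $j_{(s)}^m\det C$. By \eqref{eq:det}, the ratio $j_{(+)}/j_{(-)}$ is constant on $Y$. By Theorem \ref{thm:Rgp}(1), the function $j_{(s)}|_Y$ has a pole of order $2n_s$ along $u=0$. Hence $n_+=n_-$.
\end{proof}

\section{Passing to irreducible representations -- proof of Theorem \ref{thm:B}}\label{sec:B}
\subsection{Sketch of the proof}
Near a discrete series $\delta$, the tempered forms are functionals on $V_{1,\cB}\otimes_\cB V_{2,\cB}$. We have to show that this module has no nilpotent part and that the unitary points are dense in its support. If one factor is free, this is Corollary \ref{cor:emb}.

For Galois type we use the Cohen--Macaulay property, as in \cite{ABS22}. By Theorem \ref{thm:DHS}, $V_\cB$ is a sum of Cohen--Macaulay modules. By Theorem \ref{thm:D}, their supports are fixed loci of involutions of $\operatorname{Spec}\cB$. Such loci are smooth, and their intersections are reduced.

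\subsection{Fixed loci}
For a subspace $Y\subset\fa$, let $\fp_Y$ be the kernel of $\cB\to\cO_Y$, and put $\cB_Y=\cB/\fp_Y$. Call $Y$ \emph{good} if it lies in no wall of $R$, and is the fixed space of an involution that preserves $R$, the group $W^0$ and the character lattice of $M$. The next lemma is a variant of an argument of Springer \cite{Spr74}.

\begin{lemma}\label{lem:fix}
If $Y_1,Y_2$ are good, then $\cB_{Y_1}$ is regular, and $\cB_{Y_1}\otimes_\cB\cB_{Y_2}\cong\cB_Y$ for some rational subspace $Y$.
\end{lemma}
\begin{proof}
Replacing $Y_i$ by a $W^0$-translate does not change $\cB_{Y_i}$. So we may assume that both $Y_i$ meet a fixed open chamber of $R$. The corresponding involutions then preserve this chamber. The group $\Sigma$ which they generate acts on the span of $R$ through a finite group. Hence $Y=Y_1\cap Y_2$ meets the chamber too.

The ring $\C[\fa]^{W^0}$ is the tensor product of the invariant polynomials on the span of $R$ with the polynomials on $\fa^{W^0}$. So it has homogeneous free generators on whose span $\Sigma$ acts linearly. In these coordinates, the fixed locus in $\fa/W^0$ of any subgroup $\Sigma'\subset\Sigma$ is a linear subspace. At points of the open chamber, $\fa\to\fa/W^0$ is an equivariant local isomorphism. So this linear subspace has dimension $\dim\fa^{\Sigma'}$, and it is the image of $\fa^{\Sigma'}$. Apply this to the two involutions and to $\Sigma$.
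\end{proof}

\subsection{The structure of $V_\cB$ for Galois type}
\begin{lemma}\label{lem:hom}
For $\cB$-modules $E_1,E_2$ of finite length, there is a natural isomorphism
$$\big(((I^0)^\vee\otimes_\cB E_1)\otimes(I^0\otimes_\cB E_2)\big)_G\cong\bigoplus_{r\in\Gamma}{}^rE_1\otimes_\cB E_2 .$$
\end{lemma}
\begin{proof}
Let $\Lambda$ be the module of coinvariants of the completed tensor product of $(I^0)^\vee$ and $I^0$. The operators $A_r$ normalize the action of $W^0$, so they preserve $I^0$. They define a map from $\Lambda$ to the sum of the graphs of the elements $r\in\Gamma$. This map is onto by Theorem \ref{thm:Rgp}(3) and Nakayama's lemma.

Apply Corollary \ref{cor:van}(2) to the diagonal subgroup of $G\times G$. It shows that the extension of $\Lambda$ to $\cO\hat\otimes\cO$ is filtered by quotients of the structure sheaves of the graphs of the $w\in W^0\rtimes\Gamma$, one for each $w$. So $\Lambda$ is generated by $|\Gamma|$ elements over one copy of $\cB$. The target is free of rank $|\Gamma|$, and so the map is an isomorphism.
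\end{proof}

\begin{prop}\label{prop:struct}
If $H$ is of Galois type and $V=\Sc(G/H)$, then $V_\cB$ is a finite direct sum of modules $\cB_Y$ with $Y$ good.
\end{prop}
\begin{proof}
For a $\cB$-module $E$ of finite length, the dual of $V_\cB\otimes_\cB E$ is the space of $G$-maps from $V$ to the tempered representation $(I^0\otimes_\cB E)^\sim$. By Lemma \ref{lem:app}, these are the continuous $G$-maps from $\cC(X)$. By Theorem \ref{thm:DHS}(1), they form a functorial summand of the space of maps from finitely many families $i_Q(\sigma\chi)$.

Since such maps commute with the Bernstein center, they factor through jets at finitely many points $\chi_0$. A point contributes only if $i_Q(\sigma\chi_0)$ and $i_P\tilde\delta$ have a common constituent. Then $\sigma\chi_0$ is tempered, by Casselman's criterion. It is a summand of a representation induced from a conjugate of $(M,\tilde\delta)$, by \cite[III.4.1]{Wal03}. The completed family at $\chi_0$ is thus a summand of $(I^0)^\vee\otimes_\cB\cO_Y$ for a linear subspace $Y\subset\fa$. By Lemma \ref{lem:hom}, and passing to the limit over $E$, we see that $V_\cB$ is a summand of a finite sum of $\cB$-modules of the form $\cO_Y$.

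By the Krull--Schmidt theorem, each indecomposable summand $V'$ of $V_\cB$ is a summand of a single $\cO_Y$. So $V'$ is a torsion-free maximal Cohen--Macaulay module over $\cB_Y$. In particular it contains a copy of $\cB_Y$, and by flatness $N(V)$ contains $\cO/\fp_Y\cO$. By Corollary \ref{cor:emb}, the ideal $\fp_Y\cO$ is an intersection of ideals of subspaces $Y_x$ with $N_P(x)\ne0$. Hence it is radical, and its component $Y$ is one of these $Y_x$.

Suppose that some $\alpha\in R$ vanishes on $Y$. The elements of $\fp_Y$ are $s_\alpha$-invariant and vanish on $Y$. So every element of $\fp_Y\cO$ has zero derivative in the direction $\alpha$ at the points of $Y$. But $\fp_Y\cO$ is radical, so at the generic point of $Y$ it contains the linear function $\alpha$. This is a contradiction.

By Theorem \ref{thm:D}, the involution $-\theta_x$ preserves $R$. Thus $Y$ is good. By Lemma \ref{lem:fix} the ring $\cB_Y$ is regular, so $V'$ is free over it.
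\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $z\in V_1\otimes V_2$ be killed by all spherical characters of irreducible tempered representations. By Theorem \ref{thm:A} and Lemma \ref{lem:summand}, it suffices to show that $z$ is killed by every form $\la a,b\ra$ that factors through a representation $I\otimes_\cO E$ with $E$ of finite length.

Put $N_1=(V_1\otimes I)_G$ and $N_2=(V_2\otimes I^\vee)_G$. Define
$$\phi:V_1\otimes V_2\to N_1\otimes_\cO N_2,\qquad \phi(v\otimes w)=\sum_i[v\otimes e_i]\otimes[w\otimes e_i^*].$$
Here $K$ fixes $v$ and $w$, and $e_i,e_i^*$ are dual bases of $I^K$ and $(I^\vee)^K$. The map $a$ is a functional on $N_1\otimes_\cO E$, and $b$ is an $\cO$-linear map $N_2\to E$. So $\la a,b\ra$ factors through $\phi$, and it is enough to prove that $\phi(z)=0$.

Choosing the $e_i$ in $I^0$ shows that $\phi$ takes values in the submodule
$$\mathcal M=(V_1\otimes I^0)_G\otimes_\cB(V_2\otimes(I^0)^\vee)_G .$$
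We claim that $\mathcal M$ embeds in a finite sum of modules $\cO_Y$ with $Y$ rational. Note that $I^\vee$ is the family attached to $\tilde\delta$, up to the substitution $\nu\mapsto-\nu$. This substitution preserves $R$ and all linear subspaces, so the results above apply to both factors.

In case (1), the claim follows from Proposition \ref{prop:struct} and Lemma \ref{lem:fix}. In case (2), $N_1$ is free, so $N_1\otimes_\cO N_2$ is a sum of copies of $N_2$. The claim then follows from Corollary \ref{cor:emb} or Proposition \ref{prop:GU}.

It remains to show that each $\cB$-linear map $\mathcal M\to\cO_Y$ kills $\phi(z)$. Such a map extends to an $\cO$-linear map on $N_1\otimes_\cO N_2$. This module is the completion of a coherent sheaf $\mathcal F$ on $T_M$, and $\phi(z)$ comes from a section of $\mathcal F$ defined by the same formula.

Let $\chi$ be unitary. A functional on the fiber of $\mathcal F$ at $\chi$ gives a sum of spherical characters of $i_P(\delta\chi)$. This representation is a direct sum of irreducible tempered representations. So our section vanishes in the fiber at $\chi$. The unitary points are Zariski dense in the subtorus $\exp Y$. Hence the restriction of the section to $\exp Y$ is torsion, and it is killed by any map to the domain $\cO_Y$. This proves that $\phi(z)=0$.

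If both subgroups are as in (2), then $N_1\otimes_\cO N_2$ is free and only $Y=\fa$ occurs. The last paragraph then needs only a Zariski dense set of unitary $\chi$. This proves the assertion about rich sets. \qed

\appendix
\section{Tempered functionals extend to the Schwartz space}
Here $H=G^\theta$ is any symmetric subgroup, and we write $X=H\backslash G$. Let $\Xi_G$ be Harish-Chandra's function, let $\varsigma(g)=1+\log\|g\|$, and put $\varsigma_X(Hg)=\varsigma(\theta(g)^{-1}g)$. The space $\cC(X)$ consists of the smooth vectors $\varphi$ such that $\varsigma_X^k\varphi\in L^2(X)$ for all $k$. The following lemma is standard (compare \cite{KT10}); we include a proof for completeness.

\begin{lemma}\label{lem:app}
Every $G$-map from $\Sc(X)$ to a tempered representation extends uniquely to a continuous $G$-map on $\cC(X)$.
\end{lemma}
\begin{proof}
Since $\Sc(X)$ is dense in $\cC(X)$, it suffices to show the following. If $\pi$ is tempered, $\ell\in\Hom_H(\pi,\C)$ and $v\in\pi$, then the function $f(Hg)=\ell(\pi(g)v)$ satisfies $\varsigma_X^{-k}f\in L^2(X)$ for some $k$.

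By \cite{BO07}, $G=\bigcup_iHA_i\Omega$, where $\Omega$ is compact and the $A_i$ are finitely many split tori on which $\theta$ is inversion. Each $A_i$ is a finite union of cones. For each cone there is a parabolic $P$ with $\theta P=\bar P$, and a compact open subgroup $P_c\subset P$, such that $a^{-1}P_ca$ fixes the finite set $\pi(\Omega)v$ for all $a$ in the cone.

The set $HP_c$ contains a compact open subgroup $K$ of $G$. So $f(Ha\omega)$ is the matrix coefficient of $\pi(a\omega)v$ against the $K$-average of $\ell$. Hence $|f(Ha\omega)|\ll\Xi_G(a)\varsigma(a)^d$ for some $d$.

On the other hand,
$$\vol(Ha\Omega)\ll\vol_H(H\cap aKa^{-1})^{-1}\ll[K:K\cap aKa^{-1}]\ll\Xi_G(a)^{-2}\varsigma(a)^{d'}$$
for some $d'$, by \cite[II.1.1]{Wal03}. Finally $\varsigma_X(Ha\omega)\asymp\varsigma(a)$. Summing over $A_i$ modulo its maximal compact subgroup proves the lemma.
\end{proof}

\end{document}
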